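\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\runin}[1]{\par\medskip\noindent #1:\ }

\begin{document}

\title[The monadic theory of the real order]
{A short proof that the monadic theory of the real order is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monadic order, undecidability, perfect sets}

\begin{abstract}
We give a short proof, in ZFC, that the monadic theory of the real order
and the monadic theory of linear order are undecidable. The theorem is due
to Shelah under CH, and to Gurevich and Shelah in ZFC. Our set theory is
confined to one observation on perfect cliques in an arbitrary graph on
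the reals. One more page gives the reduction of true arithmetic.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In the monadic language of order one may quantify over the subsets of a
linear order as well as over its points. The \emph{monadic theory of the
real order} consists of the sentences of this language which are true in
$(\R,<)$. The \emph{monadic theory of order} consists of those true in
every linear order.

\[{\rm Contents}\]
\begin{enumerate}
\item[(0)] Introduction
\item[(1)] Coding a countable family by one set of reals
\item[(2)] From first-order sentences to the real order
\item[(3)] Application to true arithmetic
\end{enumerate}
\medskip

We begin with the earlier work. B\"uchi \cite{Bu62} proved that the monadic
theory of $\omega$ is decidable, and Rabin \cite{Ra69} did the same for the
countable orders. Shelah \cite[Theorem 7.1]{Sh75} proved that the two
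theories defined above are undecidable, by reducing true arithmetic to
them. He assumed CH, or just that fewer than $2^{\aleph_0}$ meager sets
cannot cover $\R$. Gurevich and Shelah \cite{GS82} removed the assumption.
Stronger theories, evaluated in a Cohen extension, were reduced in
\cite{GS84} and \cite{Sh88}. The method is surveyed in \cite{Gu85}, and
adapted to another logic in \cite{BGMS14}. Manthe \cite{Ma24} showed that
the theory of the real order becomes decidable if only Borel sets are
quantified, so some irregular set has to enter any proof.

In Sections 1 and 2 we prove

\begin{theorem}[ZFC]\label{main}\leavevmode
\begin{enumerate}
\item[(A)] The monadic theory of $(\R,<)$ is undecidable.
\item[(B)] So is the monadic theory of the class of all linear orders.
\end{enumerate}
\end{theorem}

In Section 3, which is not needed for this, we also obtain in ZFC the
sharper statements \cite[7.10, 7.11]{Sh75} on $\omega$-models and
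arithmetic.

The plan is Shelah's. The elements of a model are represented by disjoint
countable dense sets. A relation is represented by a set $W$, built from a
well-ordering of $\R$, against which perfect sets are tested. Formulas are
evaluated on dense open sets. Three changes make the proof short.
\begin{enumerate}
\item We ask of a perfect set $P$ only that $P\cap W$ have no perfect
subset, and not that it be empty. Then fewer than $2^{\aleph_0}$ wrongly
placed points of $P$ do no harm, and never have to be removed.
\item The perfect sets which should pass the test are found as cliques of
one explicit graph on $\R$. Those which should fail it include perfect
independent sets. A clique and an independent set share at most one point,
so $W$ is defined in one line and no use for CH arises.
\item We do not describe the intended parameters by axioms. Arbitrary
parameters yield a model by Baire's theorem. Thus the maximal sets, maximal
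families and auxiliary formulas of \cite[7.7--7.9]{Sh75} disappear.
\end{enumerate}

Several other ideas are borrowed. Viewing the translation as a
Boolean-valued model goes back to \cite{GS84}, and evaluating such a model
at a generic point to Rasiowa and Sikorski \cite{RS50}. Lemma \ref{graph}
is a Bernstein-type argument, close to the usual construction of a
Marczewski null set of power $2^{\aleph_0}$ (see \cite[Theorem 7]{BW24}).
The fusion in the proof of \ref{coding}(B) is that of Mycielski's theorem
\cite{My64}. Lemma \ref{litman} is an observation of Litman recorded in
\cite[7.12]{Sh75}. Testing one choice of parameters against another, in
order to obtain a standard model, is also done in \cite[7.10]{Sh75}. We
have compared our proof in detail with \cite{Sh75} only. As we recall them,
\cite{GS82} and \cite{Sh88} also avoid CH by means of perfect sets with
small intersections, and we claim no priority for that general idea.

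\runin{Remark} No result of these papers is used below. We use Baire's
category theorem, the L\"owenheim--Skolem theorem, Cantor's
characterization of the real order, and Church's theorem that
satisfiability of relational first-order sentences without equality is
undecidable.

\section{Coding a countable family by one set of reals}

\noindent Notation:\ An \emph{interval} is a nonempty open interval of
$\R$, unless it is called closed. A \emph{perfect} set is a nonempty closed
set of reals without isolated points. We say that $Y$ is \emph{dense in}
$P$ if $P$ is included in the closure of $Y\cap P$, and \emph{dense} alone
means dense in $\R$. Recall that there are $2^{\aleph_0}$ perfect sets.
Each includes a copy of $2^\omega\times2^\omega$, hence $2^{\aleph_0}$
pairwise disjoint perfect sets.

\begin{definition}
For $W\subseteq\R$, a perfect set $P$ is \emph{$W$-thin} if $P\cap W$ has
no perfect subset.
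\end{definition}

\begin{theorem}\label{coding}
Let $D\subseteq\R$ be countably infinite, and let $\cA$ be a countable
family of subsets of $D$. There is $W\subseteq\R$ such that:
\begin{enumerate}
\item[(A)] if $Y_1,\dots,Y_k\subseteq A\in\cA$ are dense in an interval
$I$, then $I$ includes a $W$-thin perfect set in which every $Y_l$ is
dense;
\item[(B)] if $P$ is perfect and $D\setminus A$ is dense in $P$ for every
$A\in\cA$, then $P$ is not $W$-thin.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{graph}
For every graph with vertex set $\R$ there is $W\subseteq\R$ such that
every perfect clique is $W$-thin and no perfect independent set is
$W$-thin.
\end{lemma}

\runin{Proof of Lemma \ref{graph}}
List the perfect cliques and the perfect independent sets in one sequence
$\langle P_\alpha:\alpha<\kappa\rangle$, $\kappa\le2^{\aleph_0}$. Let
\[
W=\{x:\ x\text{ lies in some }P_\alpha,
\text{ and the first such }P_\alpha\text{ is independent}\}.
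\]
Suppose $P_\alpha$ is a clique. Each point of $P_\alpha\cap W$ lies in an
independent $P_\beta$ with $\beta<\alpha$, and such a $P_\beta$ meets
$P_\alpha$ in at most one point. So
$|P_\alpha\cap W|\le|\alpha|<2^{\aleph_0}$, and $P_\alpha$ is $W$-thin. If
$P_\alpha$ is independent, then in the same way
$|P_\alpha\setminus W|<2^{\aleph_0}$. So among $2^{\aleph_0}$ disjoint
perfect subsets of $P_\alpha$, one is included in $W$. \qed

\runin{Proof of Theorem \ref{coding}}
If $\cA$ is empty take $W=\R$. Otherwise list $D$ without repetitions as
$e_0,e_1,\dots$. For $x\in\R$ let $x[n]$ be the point nearest to $x$ among
$e_0,\dots,e_n$ (the left one in case of a tie). Choose positive numbers
$r_n$ decreasing to $0$, with $2r_n<|e_i-e_j|$ for $i<j\le n$. Then
\begin{equation}\tag{$*$}
i\le n\le m\ \text{ and }\ |x-e_i|\le r_m\quad\text{imply}\quad x[n]=e_i.
\end{equation}
Join distinct reals $x,y$ by an edge if there is $A\in\cA$ such that
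\[
\text{for all but finitely many }n,\qquad x[n]\in A\ \text{ or }\ y[n]\in A.
\]
Let $W$ be given by Lemma \ref{graph} for this graph.

\medskip
(A) We build a perfect clique, adding one point at a time. Fix an interval
$J$ whose closure is included in $I$. Fix also pairs $(i_j,l_j)$ for
$j<\omega$, with $i_j\le j$, such that every member of
$\omega\times\{1,\dots,k\}$ occurs infinitely often. We choose points
$d_j=e_{n_j}$ of $A$, with $n_0<n_1<\cdots$, and write
\[
U_j=\{x:|x-d_i|<r_{n_j}\text{ for some }i\le j\}.
\]
Start with $d_0\in Y_1\cap J$. Given $d_0,\dots,d_j$, the open set
$J\cap U_0\cap\dots\cap U_j$ contains all of them, by induction. Choose in
it a point $d_{j+1}\in Y_{l_j}$ with $|d_{j+1}-d_{i_j}|<r_{n_j}$ and with
index $n_{j+1}>n_j$. This is possible because $Y_{l_j}$ is dense in $I$.

Let $P\subseteq I$ be the closure of $\{d_j:j<\omega\}$. For every $l$,
each $d_i$ is a limit of other points of $P\cap Y_l$. So $P$ is perfect and
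every $Y_l$ is dense in it.

Let $n_{j-1}\le n<n_j$ and $x\in P$. As $P$ is included in the closure of
$U_j$, we have $|x-d_i|\le r_{n_j}$ for some $i\le j$. If $i<j$, then
$x[n]=d_i\in A$ by $(*)$. Hence, for every $n\ge n_0$, the set
$\{x\in P:x[n]\notin A\}$ has diameter at most $2r_n$. Two distinct points
can both lie in it for only finitely many $n$. So $P$ is a clique, and is
$W$-thin.

\medskip
(B) We build a perfect independent subset of $P$. List $\cA$ as
$A_0,A_1,\dots$, each member occurring infinitely often. We define
$K_0\supseteq K_1\supseteq\cdots$, where $K_j$ is a union of $2^j$ disjoint
bounded closed intervals whose interiors meet $P$. Let $K_0$ be any one
such interval. Given $K_j$, choose two points of $P\cap(D\setminus A_j)$ in
the interior of each of its intervals. Take $m_j\ge j$ so large that the
chosen points are among $e_0,\dots,e_{m_j}$, and that the closed intervals
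of radius $r_{m_j}$ around them are included in $K_j$. These intervals are
disjoint. Let $K_{j+1}$ be their union.

Then $T=\bigcap_jK_j$ is a perfect subset of $P$. By $(*)$,
$x[m_j]\notin A_j$ for all $x\in T$ and all $j$, so $T$ is independent.
Hence $T$ is not $W$-thin, and neither is $P$. \qed

\section{From first-order sentences to the real order}

Let $L$ be a finite relational language without equality, whose symbols
have at most $k$ places. Let $\theta=Q_1x_1\dots Q_rx_r\,\psi$ be a
sentence of $L$, with $\psi$ quantifier-free.

\begin{definition}\label{code}\leavevmode
\begin{enumerate}
\item[(A)] Sets $Y_1,\dots,Y_m$ are \emph{$W$-linked at} $t\in\R$ if every
interval containing $t$ includes a $W$-thin perfect set in which each
$Y_l$ is dense.
\item[(B)] A \emph{code} for $L$ is any tuple
$p=(C_1,\dots,C_k,W,\langle W_R:R\in L\rangle)$ of sets of reals.
\item[(C)] A \emph{$p$-name} is a set $X\subseteq C_1\cup\dots\cup C_k$
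such that each $X\cap C_l$ is dense, and any two dense sets
$Y,Z\subseteq X$ are $W$-linked at every point.
\item[(D)] For $t\in\R$, the $L$-model $M_{p,t}$ has the $p$-names as its
elements. It satisfies $R[X_1,\dots,X_m]$ if and only if
$X_1\cap C_1,\dots,X_m\cap C_m$ are $W_R$-linked at $t$.
\item[(E)] $\theta^*(p)$ says that there is a $p$-name and that, with the
$X_i$ ranging over $p$-names,
\[
Q_1X_1\dots Q_rX_r\ \bigl(M_{p,t}\models\psi[X_1,\dots,X_r]
\text{ for all $t$ in some dense open set}\bigr).
\]
\end{enumerate}
\end{definition}

All these notions are defined from the order by quantifying over reals and
sets of reals. So $\theta^*(p)$ is a monadic formula, which can be computed
from $L$ and $\theta$.

\begin{lemma}\label{sound}
Let $p$ be any code with $\R\models\theta^*(p)$. There is a nonempty
countable set $N$ of $p$-names such that, for comeager many $t$, the
submodel of $M_{p,t}$ with universe $N$ satisfies $\theta$.
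\end{lemma}

\runin{Proof}
Choose Skolem functions, on the set of $p$-names, for the existential
quantifiers among $Q_1X_1,\dots,Q_rX_r$. They do not depend on $t$. Let $N$
be a nonempty countable set of $p$-names closed under them. Each assignment
of members of $N$ to the universal variables, completed by these functions,
satisfies $\psi$ in $M_{p,t}$ for all $t$ in a dense open set. There are
only countably many such assignments. \qed

\begin{definition}\label{canonical}
Let $M$ be an $L$-model with universe $\omega$, and let $D_{n,l}$
($n<\omega$, $1\le l\le k$) be pairwise disjoint countable dense sets. Put
\[
D_n=\bigcup_lD_{n,l},\qquad C_l=\bigcup_nD_{n,l},\qquad D=\bigcup_nD_n.
\]
Apply Theorem \ref{coding} to get $W$ for the family $\{D_n:n<\omega\}$,
and $W_R$ for the family
\[
\cA_R=\{D_{n_1,1}\cup\dots\cup D_{n_m,m}:M\models R[n_1,\dots,n_m]\}.
\]
We call the resulting $p$ a \emph{code of $M$}. For any dense $X$, let
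$v_X(t)=n$ if $X\cap I\subseteq D_n$ for some interval $I$ containing $t$.
Thus $v_X$ is a locally constant function from an open set to $\omega$.
\end{definition}

\noindent Remark:\ Such $D_{n,l}$ exist, even with $D_{n,l}\subseteq Z_n$
for any given dense sets $Z_n$. Go through the triples $(n,l,I)$, with $I$
a rational interval, and each time put a new point of $Z_n\cap I$ into
$D_{n,l}$.

\begin{lemma}\label{complete}
Let $p$ be a code of $M$.
\begin{enumerate}
\item[(A)] Suppose $X\subseteq D$ and each $X\cap C_l$ is dense. Then $X$
is a $p$-name if and only if $\dom v_X$ is dense.
\item[(B)] If $X_1,\dots,X_m$ are $p$-names and $v_{X_l}(t)=n_l$ for each
$l$, then
\[
M_{p,t}\models R[X_1,\dots,X_m]\iff M\models R[n_1,\dots,n_m].
\]
\item[(C)] If $M\models\theta$, then $\R\models\theta^*(p)$.
\end{enumerate}
\end{lemma}

\runin{Proof}
(A) If $\dom v_X$ is dense, every interval has a subinterval $I$ with
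$X\cap I\subseteq D_n$ for some $n$. For dense $Y,Z\subseteq X$, apply
\ref{coding}(A) to $Y\cap I$ and $Z\cap I$. This shows that $X$ is a
$p$-name.

Conversely, suppose an interval $I$ is disjoint from $\dom v_X$. Then every
$X\setminus D_n$ is dense in $I$. We find an interval $J\subseteq I$ and
sets $Y,Z\subseteq X$ dense in $J$, as follows.

Case I: some $X\cap D_n$ is dense in an interval $J\subseteq I$. Let
$Y=X\cap D_n$ and $Z=X\setminus D_n$. Every $D_m$ is disjoint from $Y$ or
from $Z$.

Case II: every $X\cap D_n\cap I$ is nowhere dense. Then $X$ stays dense in
$I$ after removing finitely many $D_n$. So we can choose successively a
point of $X$ in each rational subinterval of $I$, each from a new $D_n$.
Let $Y=Z$ be the set of these points, and $J=I$. Every $D_m$ meets $Y$ in
at most one point.

In both cases, if $Y$ and $Z$ are dense in a perfect $P\subseteq J$, then
so is every $D\setminus D_m$, and $P$ is not $W$-thin by \ref{coding}(B).
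So the dense subsets $Y\cup(X\setminus J)$ and $Z\cup(X\setminus J)$ of $X$
are not $W$-linked at the points of $J$, and $X$ is not a $p$-name.

\medskip
(B) For every small enough interval $I$ containing $t$, the set
$Y_l=X_l\cap C_l\cap I$ is included in $D_{n_l,l}$ and dense in $I$. If
$M\models R[n_1,\dots,n_m]$, then \ref{coding}(A) gives a $W_R$-thin
perfect subset of $I$ in which all the $Y_l$ are dense. If not, every
member of $\cA_R$ is disjoint from some $Y_l$, so by \ref{coding}(B) there
is no such perfect set.

\medskip
(C) Let $v$ be a locally constant function from a dense open set to
$\omega$, and let $X(v)=\bigcup_n(D_n\cap v^{-1}\{n\})$. Each
$X(v)\cap C_l$ is dense and $v_{X(v)}$ extends $v$. So $X(v)$ is a $p$-name
by (A). In particular there is a $p$-name.

Take Skolem functions $f_i$ for $\theta$ in $M$. When $Q_i$ is existential
and $X_1,\dots,X_{i-1}$ are given, choose $X_i=X(v)$, where
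\[
v(t)=f_i\bigl(v_{X_1}(t),\dots,v_{X_{i-1}}(t)\bigr)
\]
wherever the right side is defined. By (A), the set
$\bigcap_{i\le r}\dom v_{X_i}$ is dense and open. For $t$ in it we have
$M\models\psi[v_{X_1}(t),\dots,v_{X_r}(t)]$, hence
$M_{p,t}\models\psi[X_1,\dots,X_r]$ by (B). \qed

\begin{conclusion}\label{sat}
$\theta$ has a model if and only if $\R\models(\exists p)\,\theta^*(p)$.
\end{conclusion}

\runin{Proof}
If $\theta$ has a model, it has one with universe $\omega$: take a
countable model and, there being no equality, duplicate an element
infinitely often. Now use \ref{complete}(C). The converse follows from
Lemma \ref{sound} and Baire's theorem. \qed

\begin{lemma}[Litman]\label{litman}
From a monadic sentence $\sigma$ one can compute a monadic sentence
$\sigma'$ such that $\R\models\sigma$ if and only if $\sigma'$ holds in
every linear order.
\end{lemma}

\runin{Proof}
Call an order a \emph{line} if it is nonempty, densely ordered, Dedekind
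complete and without endpoints. Let $\sigma'$ say: if the whole order is a
line, then some subset, with the induced order, is a line satisfying
$\sigma$. Every line includes a copy of $\R$ (embed the rationals and take
suprema). So $\R\models\sigma$ implies that $\sigma'$ holds in every order.
A line which is a suborder of $\R$ is separable, hence isomorphic to $\R$
by Cantor's theorem. So $\R\models\sigma'$ implies $\R\models\sigma$. \qed

\runin{Proof of Theorem \ref{main}}
(A) follows from Conclusion \ref{sat} and Church's theorem, and (B) from
(A) and Lemma \ref{litman}. \qed

\section{Application to true arithmetic}

Fix a two-place relation symbol $S$. An \emph{$\omega$-model} is a model
with universe $\omega$ in which $S(m,n)$ means $n=m+1$.

\begin{theorem}\label{omega}
The set of first-order sentences having an $\omega$-model is many-one
reducible to the monadic theory of the real order.
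\end{theorem}

\begin{conclusion}\label{arith}
True first-order arithmetic is many-one reducible to the monadic theory of
the real order, and to the monadic theory of order.
\end{conclusion}

\runin{Proof of Theorem \ref{omega}}
Given a sentence $\theta_0$, conjoin to it the statement that $S$ is the
graph of a one-to-one function whose range omits exactly one element.
Replace functions and constants by their graphs, and equality by a new
symbol together with the congruence axioms. Let $\theta$ be a prenex form
of the result, and $L$ its language. Then:
\begin{enumerate}
\item[(a)] if $\theta_0$ has an $\omega$-model, so has $\theta$;
\item[(b)] if $\theta$ has a model with no infinite sequence
$a_0,a_1,\dots$ such that $S(a_{i+1},a_i)$ for all $i$, then $\theta_0$ has
an $\omega$-model (divide by the congruence).
\end{enumerate}

Let $q$ range over codes for the language $\{S\}$. A \emph{$q$-step} is a
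pair $(X',Y')$ of $q$-names with $M_{q,t}\models S[X',Y']$ for every $t$.
Call $q$ \emph{serial} if there is a $q$-name, and every $q$-name is the
first member of a $q$-step. Write $X\prec_{q,t}Y$ if
$X\cap I\subseteq X'$ and $Y\cap I\subseteq Y'$ for some $q$-step $(X',Y')$
and some interval $I$ containing $t$.

Let the monadic sentence $\theta^\sharp$ say that for every serial $q$
there is a code $p$ for $L$ such that $\theta^*(p)$ holds and
\begin{enumerate}
\item[$(\dagger)$] for any $p$-names $X,Y$ there is a dense open set of
points $t$ at which $M_{p,t}\models S[X,Y]$ implies $X\prec_{q,t}Y$.
\end{enumerate}
We show that $\theta_0$ has an $\omega$-model if and only if
$\R\models\theta^\sharp$.

\medskip
(I) Suppose $\theta_0$ has an $\omega$-model, and let $M$ be an
$\omega$-model of $\theta$, by (a). Given a serial $q$, choose $q$-names
$Z_n$ such that each $(Z_n,Z_{n+1})$ is a $q$-step. Let $p$ be a code of
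$M$ with $D_n\subseteq Z_n$, as in the remark after Definition
\ref{canonical}. Then $\theta^*(p)$ holds by \ref{complete}(C). Let $X,Y$
be $p$-names, and let $t$ lie in the dense open set
$\dom v_X\cap\dom v_Y$. If $M_{p,t}\models S[X,Y]$ and $v_X(t)=n$, then
$v_Y(t)=n+1$ by \ref{complete}(B). So $(Z_n,Z_{n+1})$ witnesses
$X\prec_{q,t}Y$, and $(\dagger)$ holds.

\medskip
(II) Suppose $\R\models\theta^\sharp$. Let $q$ be a code of $(\omega,S)$.
From now on the functions $v_X$ refer to $q$. Recall that they are defined
for all dense $X$. The set of points at which given sets are linked is
closed, so $q$ is serial by \ref{complete}(C), applied to
$\forall x\exists y\,S(x,y)$. Take $p$ as in $\theta^\sharp$, and $N$ as in
Lemma \ref{sound}. By Baire's theorem we can choose $t$ so that:
\begin{enumerate}
\item[(i)] the submodel of $M_{p,t}$ with universe $N$ satisfies $\theta$;
\item[(ii)] the implication in $(\dagger)$ holds at $t$ for all
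$X,Y\in N$;
\item[(iii)] for no $X\in N$ is $t$ on the boundary of the open set
$\dom v_X$.
\end{enumerate}
Let $X,Y\in N$ and $M_{p,t}\models S[X,Y]$. By (ii), take $(X',Y')$ and $I$
witnessing $X\prec_{q,t}Y$. For every
$s\in I\cap\dom v_{X'}\cap\dom v_{Y'}$ we have, by \ref{complete}(B),
\[
v_Y(s)=v_{Y'}(s)=v_{X'}(s)+1=v_X(s)+1.
\]
These $s$ are dense in $I$ by \ref{complete}(A). So by (iii) both $v_X$ and
$v_Y$ are defined at $t$, and as they are locally constant,
$v_Y(t)=v_X(t)+1$. Hence the model in (i) has no sequence as in (b), and
$\theta_0$ has an $\omega$-model. \qed

\runin{Proof of Conclusion \ref{arith}}
An arithmetical sentence is true if and only if its conjunction with the
recursive definitions of $+$ and $\cdot$ from $S$ has an $\omega$-model.
Apply Theorem \ref{omega} and Lemma \ref{litman}. \qed

\begin{thebibliography}{BGMS14}

\bibitem[BGMS14]{BGMS14}
M. Boja\'nczyk, T. Gogacz, H. Michalewski and M. Skrzypczak,
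\emph{On the decidability of MSO+U on infinite trees},
ICALP 2014, Part II, Lecture Notes in Comput. Sci. 8573, Springer, 2014,
50--61.

\bibitem[BW24]{BW24}
J. Brendle and W. Wohofsky,
\emph{Borel Conjecture for the Marczewski ideal}, arXiv:2401.04300.

\bibitem[Bu62]{Bu62}
J. R. B\"uchi,
\emph{On a decision method in restricted second order arithmetic},
Logic, Methodology and Philosophy of Science (Proc. 1960 Congress),
Stanford Univ. Press, 1962, 1--11.

\bibitem[Gu85]{Gu85}
Y. Gurevich, \emph{Monadic second-order theories},
Model-Theoretic Logics (J. Barwise and S. Feferman, eds.), Springer, 1985,
479--506.

\bibitem[GS82]{GS82}
Y. Gurevich and S. Shelah,
\emph{Monadic theory of order and topology in ZFC},
Ann. Math. Logic 23 (1982), 179--198.

\bibitem[GS84]{GS84}
Y. Gurevich and S. Shelah,
\emph{The monadic theory and the ``next world''},
Israel J. Math. 49 (1984), 55--68.

\bibitem[Ma24]{Ma24}
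S. Manthe, \emph{The Borel monadic theory of order is decidable},
arXiv:2410.00887.

\bibitem[My64]{My64}
J. Mycielski, \emph{Independent sets in topological algebras},
Fund. Math. 55 (1964), 139--147.

\bibitem[Ra69]{Ra69}
M. O. Rabin,
\emph{Decidability of second-order theories and automata on infinite
trees}, Trans. Amer. Math. Soc. 141 (1969), 1--35.

\bibitem[RS50]{RS50}
H. Rasiowa and R. Sikorski,
\emph{A proof of the completeness theorem of G\"odel},
Fund. Math. 37 (1950), 193--200.

\bibitem[Sh75]{Sh75}
S. Shelah, \emph{The monadic theory of order},
Ann. of Math. 102 (1975), 379--419. Our numbering follows the corrected
version, arXiv:2305.00968.

\bibitem[Sh88]{Sh88}
S. Shelah,
\emph{Notes on monadic logic. Part A. Monadic theory of the real line},
Israel J. Math. 63 (1988), 335--352.

\end{thebibliography}

\end{document}
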